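\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{exms*}{Examples}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
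\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\title{Linearity and Tannaka Duality for Higher Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of a higher Lie group is seen by its finite-dimensional representations up to homotopy. Let the group be of finite type, and let its fundamental group be a Lie group with finitely many components. If the fundamental group is linear, the discrepancy between the higher group and its Tannakian dual is measured by the compact dual symmetric space $X$ of a Levi factor: the real homotopy groups of the three objects fit into a long exact sequence. It follows that the higher group has a faithful representation if and only if its fundamental group is linear, its higher homotopy groups have no nontrivial compact subgroups, and its periods over the spheres in $X$ vanish. The same method yields Ado's theorem for Lie $n$-algebras, together with the exact obstruction to its validity.
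\end{abstract}

\tableofcontents

\section{Introduction}

Higher Lie groups are the symmetry objects of higher gauge theory and the global counterparts of $L_\infty$-algebras \cite{BC04,Hen08}. Much of classical Lie theory has by now been extended to them. Lie's third theorem is due in this setting to Rogers and Wolfson \cite{RW24}, and there is a differentiation functor with a van Est theorem, due to Cabrera and del Hoyo \cite{CdH26}. Their representation theory is less advanced.

A natural notion of representation is that of a \emph{representation up to homotopy} in the sense of Arias Abad and Crainic \cite{AC13}. Trentinaglia \cite{Tre23} showed that every higher Lie groupoid has an adjoint representation of this kind, unique up to isomorphism; see also \cite{dHT21}. For an ordinary Lie group, however, the adjoint representation is only a beginning, since it ignores the center. Representation theory becomes a tool for studying the group through the theorems which say that there are \emph{enough} representations: those of Ado, of Peter and Weyl, and of Tannaka, and the characterization of linear Lie groups by Malcev, Goto, Hochschild, and Mostow \cite{HM57,Hoc65}. The corresponding questions for proper Lie groupoids were taken up in \cite{Tre10a,Tre10b}. The purpose of this paper is to answer them for higher Lie groups.

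A higher Lie group $G$ has a fundamental group $P$ and abelian higher homotopy groups $\pi_k(G)$. We assume that all of these are Lie groups, and that the higher ones have finitely generated groups of components. If $E$ is a finite-dimensional representation up to homotopy, then $P$ acts on the cohomology $H(E)$ by automorphisms, and $\pi_k(G)$ acts on it by operators of degree $1-k$. We call $E$ \emph{faithful} if the first action is injective and the others are closed embeddings. Two conditions are plainly necessary for such an $E$ to exist: $P$ must be linear, and $\pi_k(G)$ must have no nontrivial compact subgroup. They are not sufficient.

Suppose that $P$ is linear with finitely many components, and let $X$ be the compact dual of the symmetric space of a Levi factor of $P$. Write $\pi_k(G)_\R$ for the vector space dual to $\Hom(\pi_k(G),\R)$. Write $\TT_k(G)$ for the space of tensor derivations of degree $1-k$ of the functor $E\mapsto H(E)$; this is what Tannaka's procedure reconstructs in degree $k$. Our principal result is a long exact sequence
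\[
 \dotsb\longto\pi_{k+1}(X)\otimes\R\xrightarrow{\ \partial_k\ }\pi_k(G)_\R\longto\TT_k(G)\longto\pi_k(X)\otimes\R\longto\dotsb
\]
for $k\geq2$. The \emph{period maps} $\partial_k$ can be read off from the Postnikov invariants of $G$. Thus the part of $\pi_k(G)_\R$ which no representation detects is exactly the space of periods, and $G$ has a faithful representation precisely when the two evident conditions hold and the periods vanish. In particular, the evident conditions suffice when the Levi factor is compact. That is also the only case in which Tannaka's procedure returns all the spaces $\pi_k(G)_\R$ unchanged. The nonlinearity of the universal cover of $SL_2(\R)$, for which $X=S^2$, is the classical prototype of the obstruction.

There is a parallel statement for Lie $n$-algebras, in which the homotopy of $X$ is replaced by the primitive homology of the Levi factor. It says exactly when Ado's theorem holds. The theorem holds, for instance, whenever the Lie algebra in homological degree zero is solvable, and it fails for the string Lie $2$-algebra.

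Our method is to apply Sullivan's theory \cite{Sul77} to cochains with coefficients in the algebra of representative functions of $P$. This idea is borrowed from the theory of schematic and pro-algebraic homotopy types of To\"en \cite{Toe06}, Katzarkov, Pantev, and To\"en \cite{KPT09}, and Pridham \cite{Pri08}, which is the closest earlier work known to us. Those authors treat ordinary homotopy types. Under finiteness assumptions, they show that the higher homotopy groups are simply tensored with the ground field when the fundamental group is ``algebraically good''. We work with smooth stacks instead. Linear Lie groups with a noncompact Levi factor are not good in this sense, and the point is that the defect can be computed completely. The cohomological input for that computation is classical, and goes back to van Est and to Hochschild and Mostow \cite{Hoc54,HM62}. As far as we know, the exact sequence and the linearity criteria are new. We do not treat groupoids with more than one object, nor higher groups whose homotopy groups fail to be Hausdorff.

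The main results, Theorems \ref{thm:main} and \ref{thm:linear}, are stated at the beginning of section \ref{sec:main} and proved in section \ref{sub:tannaka}. Section \ref{sub:examples} gives examples, and section \ref{sub:ado} deals with Lie $n$-algebras. The period maps are defined in section \ref{sub:periods}. Their definition rests on two lemmas and a proposition whose proofs, in sections \ref{sub:technical} and \ref{sub:dual}, may be left for a second reading. Section \ref{sec:prelim} is preliminary.

\section{Representations up to homotopy of higher Lie groups}\label{sec:prelim}

This section fixes the notation and recalls standard material. Experts will only need Definitions \ref{defn:type}, \ref{defn:faithful}, and \ref{defn:T}. All vector spaces are real, and all complexes are graded cohomologically.

\subsection{Higher Lie groups and smooth stacks}

By a \emph{higher Lie group} we mean a Lie $n$-groupoid $G$, for some finite $n$, with a single vertex. Thus $G$ is a simplicial manifold whose horn restriction maps are surjective submersions, and are diffeomorphisms above dimension $n$. As in \cite[\S2]{Tre23}, we write $d_i$ for the face maps, and $s_lg$, $t_kg$ for the faces of a simplex $g$ spanned by its first $l+1$ and its last $k+1$ vertices. We identify a Lie group with its nerve.

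A \emph{stack} is a hypercomplete sheaf of spaces on the site of smooth manifolds \cite{Jar15}. A simplicial manifold $G$ defines a stack $|G|$, the colimit of the manifolds $G_m$. For a Lie group $P$ we write $BP$ for this stack. If $G$ is a higher Lie group, $|G|$ is pointed and connected, and only finitely many of its homotopy sheaves $\pi_k(G)$ are nontrivial. Their values on a point are the homotopy groups of the Kan complex $G$. An element of $\pi_k(G)$ is therefore represented by a \emph{spherical} simplex $g\in G_k$, that is, one whose faces are all totally degenerate. Equivalently, it is represented by a simplicial map from $S^k=\varDelta^k/\partial\varDelta^k$ to $G$.

\begin{defn}\label{defn:type}
A higher Lie group $G$ is of \emph{finite type} if every $\pi_k(G)$ is a Lie group and, for $k\geq2$, its group of components is finitely generated.
\end{defn}

An abelian Lie group $\pi$ with finitely generated group of components is the product of $\R^a\times\Z^b$ and a compact group. We write $\Hom(\pi,\R)$ for the space of smooth homomorphisms, and $\pi_\R\simeq\R^{a+b}$ for its dual. A smooth homomorphism from $\pi$ to a vector space factors through a unique linear map on $\pi_\R$. It is a closed embedding if and only if the compact factor is trivial and that linear map is injective.

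Let $\OO$ be the sheaf of smooth real functions. For a complex $V$ of $\OO$-modules on a stack $Y$, we write $\RG(Y;V)$ for its derived sections and $H^q(Y;V)$ for their cohomology. We omit $V$ when $V=\OO$. Vector bundles on a manifold have no higher cohomology. Hence, for a vector bundle $V$ on $|G|$, the complex $\RG(|G|;V)$ is that of normalized smooth cochains, and products are given by the Alexander--Whitney formula. In particular, $H^*(BP;V)$ is the usual smooth cohomology of $P$. Since we are in characteristic zero, we may and shall regard $\RG(Y)$ as a commutative dg-algebra.

A \emph{$P$-module} is a finite-dimensional smooth representation of the Lie group $P$. We call $P$ \emph{linear} if it has a faithful module. Let $Y$ be a pointed connected stack with $\pi_1(Y)=P$. Since $BGL_r$ is $1$-truncated, vector bundles on $Y$ are the same as $P$-modules.

\subsection{The tensor category of representations}

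A \emph{representation} of $G$ will always mean a unital representation up to homotopy on a finite-dimensional graded vector space $E$. It consists of smooth maps $R_m:G_m\to\End^{1-m}(E)$, $m\geq0$, such that
\begin{equation}\label{eqn:ruth}
 \sum_{k+l=m}(-1)^kR_k(t_kg)R_l(s_lg)=\sum_{i=1}^{m-1}(-1)^{m-i}R_{m-1}(d_ig),
\end{equation}
and such that $R_1-\id$ and the $R_m$ with $m\geq2$ vanish on degenerate simplices. Representations form a dg-category $\Rep(G)$ which has shifts and mapping cones \cite[\S2.2]{Tre23}. We write $H(E)$ for the cohomology of $(E,R_0)$. A \emph{natural operation} of degree $j$ is a family of maps $H(E)\to H(E)$ of degree $j$ which commutes, with the usual Koszul signs, with all closed morphisms of $\Rep(G)$.

Let $G$ be of finite type. By \eqref{eqn:ruth} for $m\leq2$, the map $R_1$ makes $H(E)$ a graded module over $P=\pi_1(G)$. Now let $g\in G_k$ be spherical, $k\geq2$. Equation \eqref{eqn:ruth} for $m=k$ says that $R_k(g)$ commutes with $R_0$ in the graded sense, so it induces an operator $\rho_k^E(g)$ on $H(E)$. The equation for a closed morphism, evaluated at $g$, says that these operators form a natural operation $\rho_k(g)$ of degree $1-k$. Equation \eqref{eqn:ruth} for $m=k+1$ shows that $\rho_k(g)$ depends only on the class of $g$, and does so additively. We obtain smooth homomorphisms
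\[
 \rho_k^E:\pi_k(G)\longto\End^{1-k}H(E),\qquad k\geq2.
\]
Their linear extensions to $\pi_k(G)_\R$ will be denoted by the same symbols.

\begin{defn}\label{defn:faithful}
A representation $E$ is \emph{faithful} if $P$ acts faithfully on $H(E)$ and every $\rho_k^E$, $k\geq2$, is a closed embedding of $\pi_k(G)$.
\end{defn}

Let $Y$ be a pointed connected stack whose fundamental group is a Lie group $P$. Let $\DD(Y)$ be the $\infty$-category of those complexes of $\OO$-modules on $Y$ whose cohomology sheaves are vector bundles, almost all zero. It is stable and symmetric monoidal. It is generated under shifts and cones by the $P$-modules, as one sees by truncation, and so all its objects are dualizable. Taking the fiber at the base point gives a tensor functor $\omega$ from $\DD(Y)$ to complexes of vector spaces.

\begin{lem}\label{lem:ruth}
Let $G$ be a higher Lie group of finite type, or the simplicial set $S^k$ with $k\geq2$. There is an equivalence $\Rep(G)\simeq\DD(|G|)$, natural in $G$, under which $\omega$ corresponds to $E\mapsto(E,R_0)$.
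\end{lem}

\begin{proof}
Regard $P$-modules as representations concentrated in degree zero. The complex of morphisms from $V$ to $W$ in $\Rep(G)$ is the complex of normalized smooth cochains with values in $\Hom(V,W)$, and composition is the Alexander--Whitney product. The derived category of $|G|$ is the limit of those of the $G_m$, so this is also the complex of morphisms in $\DD(|G|)$. The two full subcategories spanned by the $P$-modules are thus equivalent, naturally in $G$. It remains to see that the $P$-modules generate $\Rep(G)$ under shifts and cones.

Given $E$, choose a deformation retraction of the complex $(E,R_0)$ onto $H(E)$. The terms $R_1-\id,R_2,R_3,\dotsc$ are normalized cochains of positive degree. The homological perturbation lemma therefore produces a homotopy equivalent representation on $H(E)$, for which $R_0=0$; cf.~\cite[\S3]{AC13}. In such a representation, $R_1$ is a $P$-module structure in each degree, and the remaining $R_m$ lower the degree. The filtration by degree exhibits it as an iterated cone of shifts of $P$-modules.
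\end{proof}

We use the lemma to transport the tensor product to $\Rep(G)$, so that $H(E\otimes F)=H(E)\otimes H(F)$. Explicit formulas for tensor products of representations up to homotopy are given in \cite{ACD11}; we shall not need them.

\begin{defn}\label{defn:T}
A natural operation $\theta$ is a \emph{derivation} if $\theta_{E\otimes F}=\theta_E\otimes\id+\id\otimes\theta_F$ for all $E$, $F$. For $k\geq2$, we write $\TT_k(G)$ for the vector space of derivations of degree $1-k$.
\end{defn}

\subsection{Commutative dg-algebras}

For an augmented commutative dg-algebra $A$, let $\pi^k(A)$ be the $k$-th cohomology of its derived indecomposables. If $\Lambda W$ is a Sullivan model of $A$, this is the cohomology of $W$ under the linear part of the differential. We call $A$ \emph{simply connected} if $H^0(A)=\R$, $H^1(A)=0$, and $H^j(A)=0$ for $j<0$. The following facts are standard \cite{BG76,FHT01,Sul77}.
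\begin{enumerate}
\def\labelenumi{(S\arabic{enumi})}
\item A morphism $A'\to A$ with homotopy cofiber $A''=A\Lot_{A'}\R$ gives a long exact sequence
\[
 \dotsb\to\pi^k(A')\to\pi^k(A)\to\pi^k(A'')\to\pi^{k+1}(A')\to\dotsb.
\]
\item A simply connected $A$ has a minimal model generated by the spaces $\pi^k(A)$, $k\geq2$. The algebra $\Tor^A(\R,\R)$ is free graded commutative, and its indecomposables of degree $k-1$ are naturally $\pi^k(A)$.
\item Let $A$ be simply connected, and let $M$ be an $A$-module whose cohomology lies in degrees $\geq q$. Then the same holds for $M\Lot_A\R$, and the two have the same cohomology in degree $q$.
\item For a simply connected compact manifold $X$, one has $\pi^k(\Omega(X))=\Hom(\pi_k(X),\R)$.
\end{enumerate}

\section{The periods of a higher Lie group}\label{sec:periods}

\subsection{Cochains with values in representative functions}\label{sub:periods}

Let $\FF=\FF(P)$ be the algebra of matrix coefficients of all $P$-modules. The group $P$ acts on it by left translation, and $\FF$ is the union of its finite-dimensional submodules. Write $\ev:\FF\to\R$ for evaluation at the identity. Linear forms $\varphi$ on a $P$-module $V$ correspond bijectively to equivariant maps
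\[
 \tilde\varphi:V\to\FF,\qquad\tilde\varphi(v)(p)=\varphi(p^{-1}v).
\]
Moreover, sending $v\otimes f$ to the function $p\mapsto f(p)p^{-1}v$ defines an equivariant isomorphism of $\FF$-modules
\begin{equation}\label{eqn:triv}
 V\otimes\FF\simeq V_{\mathrm{triv}}\otimes\FF,
\end{equation}
where $V_{\mathrm{triv}}$ is $V$ with the trivial action.

For a pointed connected stack $Y$ whose fundamental group is the Lie group $P$, put
\[
 A(Y)=\colim_{V\subset\FF}\RG(Y;V),
\]
where $V$ runs over the finite-dimensional submodules. This is a commutative dg-algebra, functorial in $Y$. It is augmented by restriction to the base point followed by $\ev$. If $P$ is trivial, then $A(Y)=\RG(Y)$. We abbreviate $A(|G|)$ to $A(G)$.

The algebra $A(Y)$ is always simply connected. Indeed, $H^0(A(Y))=\FF^P=\R$. A class in $H^1(Y;V)$ is an extension $0\to V\to V'\to\R\to0$ of $P$-modules. The linear form $\ev$ extends from $V$ to $V'$, so the inclusion $V\to\FF$ extends to $V'$, and the class dies in the colimit.

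Call a stack $F$ \emph{tame} if each $H^q(F)$ is finite dimensional and the map
\[
 H^q(F)\otimes C^\infty(U)\longto H^q(F\times U)
\]
is bijective for all $q$ and all Euclidean spaces $U$. The next two lemmas will be proved in section \ref{sub:technical}.

\begin{lem}\label{lem:EM}
Let $F\to Y\xrightarrow{p}Z$ be a fiber sequence of pointed connected stacks. Suppose that $F$ is tame and that $p$ identifies $\pi_1(Y)$ and $\pi_1(Z)$ with one and the same Lie group $P$. Then the natural map
\[
 A(Y)\Lot_{A(Z)}\R\longto\RG(F)
\]
is a quasi-isomorphism. If $P$ is trivial and $Z$ is tame, then $Y$ is tame.
\end{lem}

The algebra $A(S^k)$, $k\geq2$, is the real cochain algebra of the sphere, so $\pi^k(A(S^k))=\R$. Consequently, a pointed map $S^k\to Z$ defines a linear form on $\pi^k(A(Z))$. We refer to this as \emph{evaluation on spheres}.

\begin{lem}\label{lem:sc}
Let $Z$ be a pointed simply connected stack. Suppose that its homotopy sheaves are Lie groups with finitely generated groups of components, and that almost all of them vanish. Then $Z$ is tame, and evaluation on spheres gives isomorphisms $\pi^k(A(Z))\simeq\Hom(\pi_k(Z),\R)$ for all $k\geq2$.
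\end{lem}

Let $\fs$ be the quotient of the Lie algebra of $P$ by its radical, and let $\fs=\fk\oplus\fm$ be a Cartan decomposition. The \emph{compact dual} of $P$ is the simply connected compact symmetric space $X$ attached to the pair $(\fk\oplus i\fm,\fk)$. It is a point if and only if $\fs$ is compact. For $P=SO_0(m,1)$, $SU(m,1)$, and $SL_m(\C)$, with $m\geq2$, it is $S^m$, $\C P^m$, and $SU(m)$, respectively. We shall prove the following in section \ref{sub:dual}.

\begin{prop}\label{prop:dual}
Let $P$ be a linear Lie group with finitely many components. Then $A(BP)$ is quasi-isomorphic, as a commutative dg-algebra, to the de Rham algebra of the compact dual $X$. For a Levi subgroup $S$ of the identity component, the restriction map $A(BP)\to A(BS)$ is a quasi-isomorphism.
\end{prop}

Now let $G$ be a higher Lie group of finite type, and let $\widetilde G$ be the homotopy fiber of $|G|\to BP$. This is a simply connected stack with the same higher homotopy sheaves as $G$. By the two lemmas and (S1), there is a long exact sequence
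\begin{equation}\label{eqn:les}
 0\to\pi^2A(BP)\to\dotsb\to\pi^kA(BP)\to\pi^kA(G)\to\Hom(\pi_k(G),\R)\to\pi^{k+1}A(BP)\to\dotsb,
\end{equation}
in which the map out of $\pi^kA(G)$ is evaluation on spheres.

\begin{defn}\label{defn:periods}
Let $P=\pi_1(G)$ be linear with finitely many components. The \emph{period maps}
\[
 \partial_k:\pi_{k+1}(X)\otimes\R\longto\pi_k(G)_\R,\qquad k\geq2,
\]
are the transposes of the connecting maps of \eqref{eqn:les}, under the identification provided by Proposition \ref{prop:dual} and (S4).
\end{defn}

Since $X$ is a homogeneous space, $\pi_*(X)\otimes\R$ is finite dimensional. Periods can therefore occur only in finitely many degrees, which depend on $\fs$ alone. The next proposition computes them one Postnikov stage at a time.

\begin{prop}\label{prop:hirsch}
Let $G$, $G'$ be of finite type. Let $|G|\to|G'|$ be a Postnikov stage with fiber $K(M,k)$, $k\geq2$, and with $k$-invariant $c\in H^{k+1}(|G'|;M)$. Then $A(G)$ is obtained from $A(G')$ by freely adjoining generators $\varphi\in\Hom(M,\R)$ of degree $k$, with $d\varphi$ representing $\pm\tilde\varphi_*c$. In particular, if $G'=P$ is linear with finitely many components, then
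\[
 \varphi(\partial_k\sigma)=\pm\int_\sigma\tilde\varphi_*c
\]
for all $\sigma\in\pi_{k+1}(X)$, where we regard $\tilde\varphi_*c$ as a class in $H^{k+1}(X)$.
\end{prop}

\begin{proof}
The pullback of $c$ to $|G|$ has a tautological trivialization. Its restriction to the fiber is, up to sign, the fundamental class. Applying the maps $\tilde\varphi$ to it gives a morphism of $A(G')$-algebras from the algebra described in the statement to $A(G)$. By Lemmas \ref{lem:EM} and \ref{lem:sc}, this morphism becomes a quasi-isomorphism under $-\Lot_{A(G')}\R$. By (S3), applied to its cone, it is itself a quasi-isomorphism. When $G'=P$, the connecting map of \eqref{eqn:les} takes $\varphi$ to the indecomposable part of $d\varphi$, whence the formula.
\end{proof}

\subsection{Two lemmas on fibrations}\label{sub:technical}

\subsubsection*{Proof of Lemma \ref{lem:EM}}

Since $Z$ is connected, every map $U\to Z$ from a manifold factors locally through the base point. So $p$ is locally a projection $F\times U\to U$. Because $F$ is tame, $R^qp_*\OO$ is then a vector bundle on $Z$ with fiber $H^q(F)$, that is, a $P$-module.

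Consider the complexes $K$ on $Z$ which are bounded below and whose cohomology sheaves are vector bundles. For such a $K$, put $M(K)=\colim_{V\subset\FF}\RG(Z;K\otimes V)$. This is an $A(Z)$-module. Restriction to the base point, followed by $\ev$, gives a natural map
\[
 \mu_K:M(K)\Lot_{A(Z)}\R\longto\omega(K),
\]
where $\omega(K)$ is the fiber of $K$. If $K$ is a $P$-module, then $M(K)\simeq K_{\mathrm{triv}}\otimes A(Z)$ by \eqref{eqn:triv}, and $\mu_K$ is a quasi-isomorphism. Both sides are exact in $K$, so $\mu_K$ is a quasi-isomorphism whenever $K$ is bounded.

If $K$ lies in degrees $\geq q$, then so do both sides of $\mu_K$, by (S3). Truncating $K$ in higher and higher degrees, we conclude that $\mu_K$ is always a quasi-isomorphism. Now take $K=Rp_*\OO$. Then $M(K)=A(Y)$ by the projection formula for vector bundles, and $\omega(K)=\RG(F)$. This proves the first assertion.

If $P$ is trivial, the bundles $R^qp_*\OO$ are trivial. The Leray spectral sequence of $Y\times U\to Z\times U$ then has $E_2^{r,q}=H^r(Z\times U)\otimes H^q(F)$. Comparison with the case where $U$ is a point gives the second assertion. \qed

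\subsubsection*{Proof of Lemma \ref{lem:sc}}

By the Leray spectral sequence, a product of two tame stacks is tame and satisfies the K\"unneth formula. Let $\pi$ be an abelian Lie group with finitely generated group of components. We claim that, for each $k\geq1$, the stack $K(\pi,k)$ is tame and its cohomology is the free graded commutative algebra on $\Hom(\pi,\R)$, placed in degree $k$.

For $k=1$, we must compute the smooth cohomology of $\pi$ with coefficients in the trivial module $C^\infty(U)$. We may assume that $\pi$ is compact, or $\Z$, or $\R$. In the first case the higher cohomology vanishes, by averaging. In the other two, the cohomology is $C^\infty(U)$ in degrees $0$ and $1$ and zero elsewhere. This is elementary for $\Z$, and is van Est's theorem for $\R$.

Let $k\geq2$. The stack $K(\pi,k)$ is the colimit of the simplicial stack $m\mapsto K(\pi,k-1)^m$. There is thus a first quadrant spectral sequence converging to $H^*(K(\pi,k)\times U)$, with
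\[
 E_1^{m,q}=H^q\bigl(K(\pi,k-1)^m\times U\bigr)=H^q\bigl(K(\pi,k-1)^m\bigr)\otimes C^\infty(U).
\]
It shows that $K(\pi,k)$ is tame. Put $A=A(K(\pi,k))$. Lemma \ref{lem:EM}, applied to the path fibration, identifies the algebra $\Tor^A(\R,\R)$ with $H^*(K(\pi,k-1))$. By induction and (S2), the minimal model of $A$ has generators in degree $k$ only. Its differential then vanishes for degree reasons. So $H^*(A)$ is free on $H^k(K(\pi,k))$, and by the Hurewicz theorem evaluation on spheres identifies the latter space with $\Hom(\pi,\R)$. This proves the claim, and also the lemma for $Z=K(\pi,k)$.

In general we use induction on the Postnikov tower. Let $K(\pi,n)\to Z\to Z'$ be its last stage. By Lemma \ref{lem:EM}, $Z$ is tame and (S1) applies. By induction, $\pi^jA(Z')=0$ for $j\geq n$. Hence $\pi^kA(Z)$ equals $\pi^kA(Z')$ for $k<n$, equals $\pi^nA(K(\pi,n))$ for $k=n$, and vanishes for $k>n$. Evaluation on spheres is natural, so the lemma follows. \qed

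\subsection{The compact dual}\label{sub:dual}

We use two classical tools \cite{BW00,HM62}. The first is the Hochschild--Serre spectral sequence. The second is van Est's theorem, by which the smooth cohomology of a connected Lie group with coefficients in a module is the Lie algebra cohomology relative to a maximal compact subgroup. Both pass to filtered colimits of modules, and we write $H^*(BP;\FF)$ for the cohomology of $A(BP)$.

\begin{lem}\label{lem:nil}
Let $P$ be a connected Lie group with Lie algebra $\fg$, and let $\fn=[\fg,\operatorname{rad}\fg]$. Suppose that $\fg$ acts faithfully on some $P$-module. Then $H^q(\fn;\FF(P))=0$ for $q>0$.
\end{lem}

\begin{proof}
Consider the $P$-modules on which $\fg$ acts faithfully, and the Zariski closures $\overline P$ of the images of $P$ in them. The algebra $\FF(P)$ is the filtered union of the coordinate rings $\R[\overline P]$. The ideal $\fn$ acts nilpotently on every $P$-module. It is therefore the Lie algebra of a normal unipotent algebraic subgroup $\overline N\subset\overline P$.

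The quotient $\overline P/\overline N$ is affine, and torsors under a unipotent group over an affine base are trivial in characteristic zero. Hence $\R[\overline P]\simeq\R[\overline N]\otimes\R[\overline P/\overline N]$ as $\fn$-modules, with trivial action on the second factor. Finally, $H^*(\fn;\R[\overline N])$ is the algebraic de Rham cohomology of the affine space $\overline N$, which is $\R$ in degree zero.
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:dual}}

If $P^0$ is the identity component, then $\FF(P)$ is induced from $\FF(P^0)$. By Shapiro's lemma we may assume that $P$ is connected. Let $\overline S$ be the quotient of $P$ by its radical. We first show that the evident morphism
\begin{equation}\label{eqn:S}
 \RG(B\overline S)\longto A(BP)
\end{equation}
is a quasi-isomorphism, and that $\overline S$ has finite center.

Let $N\subset P$ be the connected subgroup with Lie algebra $\fn$. In a faithful $P$-module, its image is the group of real points of $\overline N$. So $N$ is closed and contractible, and $P/N$ embeds in $\overline P/\overline N$ and is linear. By van Est's theorem and Lemma \ref{lem:nil}, $H^*(BN;\FF(P))$ is $\FF(P)^N=\FF(P/N)$, in degree zero. The Hochschild--Serre spectral sequence shows that $A(B(P/N))\to A(BP)$ is a quasi-isomorphism. We may thus assume that $\fn=0$.

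The Lie algebra of $P$ is now reductive. A connected linear semisimple group has finite center. Hence $P$ is the quotient of a product $S\times T\times\R^m$ by a finite central subgroup, where $S$ is semisimple with finite center and $T$ is a torus. In particular $\overline S$ has finite center. By the same spectral sequence, passing to a finite cover changes neither side of \eqref{eqn:S}. By the K\"unneth formula, we may treat the factors separately:
\begin{itemize}
\item $H^*(BT;\FF)=\R$, by averaging.
\item $H^*(B\R;\FF)=\R$, because $\FF(\R)$ consists of the exponential polynomials, on which differentiation is surjective with kernel the constants.
\item $H^*(BS;\FF)=H^*(BS)$. Indeed, $\FF(S)$ is a direct sum of irreducible modules in which the trivial one occurs once. The Casimir element is invertible on each of the others, so their relative Lie algebra cohomology vanishes.
\end{itemize}
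Thus \eqref{eqn:S} is a quasi-isomorphism.

Let $D$ be the symmetric space of $\overline S$, and consider the smooth cochains of $\overline S$ with values in the de Rham algebra $\Omega(D)$. The proof of van Est's theorem shows that both $\RG(B\overline S)$ and the algebra of invariant forms $\Omega(D)^{\overline S}$ map to this algebra by quasi-isomorphisms. These maps are induced by morphisms of cosimplicial commutative dg-algebras. Now $\Omega(D)^{\overline S}=(\Lambda\fm^*)^\fk$, with zero differential. This is also the algebra of invariant forms on $X$, whose inclusion in $\Omega(X)$ is a quasi-isomorphism. The first assertion follows.

A Levi subgroup $S$ is linear and is a finite cover of $\overline S$. So the composite $\RG(B\overline S)\to A(BP)\to A(BS)$ is a quasi-isomorphism as well, which gives the second assertion. \qed

\section{Recovering a higher Lie group from its representations}\label{sec:main}

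We can now state our main results. In the first of them, $\TT_k(P)$ refers to the representations up to homotopy of the ordinary Lie group $P$.

\begin{thm}\label{thm:main}
Let $G$ be a higher Lie group of finite type, and let $P=\pi_1(G)$. The homotopy groups $\pi_k(G)$, $k\geq2$, act on the cohomology of representations by derivations, and there is a long exact sequence
\[
 \dotsb\to\TT_{k+1}(P)\to\pi_k(G)_\R\xrightarrow{\rho_k}\TT_k(G)\to\TT_k(P)\to\dotsb\to\TT_2(G)\to\TT_2(P)\to0.
\]
If $P$ is linear with finitely many components and has compact dual $X$, then $\TT_k(P)\simeq\pi_k(X)\otimes\R$, and the connecting maps are the period maps $\partial_k$.
\end{thm}

\begin{thm}\label{thm:linear}
Let $G$ be a higher Lie group of finite type whose fundamental group $P$ has finitely many components. Then $G$ has a faithful representation if, and only if,
\begin{enumerate}
\def\labelenumi{\upshape(\roman{enumi})}
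\item $P$ is linear;
\item for every $k\geq2$, the group $\pi_k(G)$ has no nontrivial compact subgroup;
\item for every $k\geq2$, the period map $\partial_k$ vanishes.
\end{enumerate}
More precisely, assume {\upshape(i)}. Then the image of $\partial_k$ is annihilated by every representation. There is a single representation $E$ such that $P$ acts faithfully on $H(E)$ and, for every $k\geq2$, the kernel of $\rho_k^E$ in $\pi_k(G)_\R$ equals that image.
\end{thm}

\begin{cor}\label{cor:duality}
Let $G$ be of finite type, with $P$ linear and with finitely many components. The maps $\rho_k:\pi_k(G)_\R\to\TT_k(G)$ are bijective for all $k\geq2$ if, and only if, the Levi factor of $P$ is compact. In that case, $G$ has a faithful representation as soon as its higher homotopy groups have no nontrivial compact subgroups.
\end{cor}

The corollary applies in particular when $P$ is compact, and when $P$ is connected, solvable, and linear.

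\subsection{The Tannakian argument}\label{sub:tannaka}

It remains to relate derivations to the algebra $A(G)$. The argument is of a kind familiar from the theory of schematic homotopy types \cite{KPT09,Pri08,Toe06}. We give it in full, in a form that also covers Lie $n$-algebras.

Let $P$ be a Lie group, and let $\DD$ be a small, stable, $\R$-linear, symmetric monoidal $\infty$-category. Suppose we are given linear tensor functors
\[
 \{P\text{-modules}\}\longto\DD\xrightarrow{\ \omega\ }\{\text{complexes of vector spaces}\},
\]
with $\omega$ exact, whose composite is the forgetful functor. Suppose also that the $P$-modules generate $\DD$ under shifts and cones. Natural operations on $H(E)=H(\omega E)$, and the spaces $\TT_k(\DD)$ of derivations, are defined as before. Put
\[
 A=\colim_{V\subset\FF}\Hom_\DD(\mathbf1,V),
\]
where $\Hom$ denotes the complex of morphisms. This is a commutative dg-algebra, augmented by $\ev\circ\omega$.

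\begin{lem}\label{lem:tannaka}
Suppose that $A$ is simply connected. Then the natural operations of degree $-j$ are the linear forms on $\FF\otimes\Tor^A(\R,\R)^j$. For $k\geq2$, the space $\TT_k(\DD)$ is dual to $\pi^k(A)$. The latter identification is natural with respect to tensor functors that respect the given data.
\end{lem}

\begin{proof}
All objects of $\DD$ are dualizable. Extend $\omega$ to a tensor functor on $\operatorname{Ind}(\DD)$ that preserves colimits, and let $\omega_*$ be its right adjoint. Then $\HH=\omega_*\R$ is a commutative algebra in $\operatorname{Ind}(\DD)$. Let $B=H(\omega\HH)$. This is a graded commutative algebra, and the counit of the adjunction is an augmentation $\varepsilon:B\to\R$.

\emph{Step 1. Natural operations are linear forms on $B$.} For $E\in\DD$ we have
\[
 \Hom(\mathbf1,E\otimes\HH)\simeq\Hom(E^\vee,\omega_*\R)\simeq\omega E.
\]
Thus every $v\in H(E)$ equals $(\id\otimes\varepsilon)(\omega a_v)$ for a unique homotopy class $a_v:\mathbf1\to E\otimes\HH$, of the same degree as $v$. A homogeneous linear form $f$ on $B$ defines a natural operation
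\[
 \theta^f(v)=(\id\otimes f)(\omega a_v).
\]
Write $\HH$ as a filtered colimit of objects $\HH_i\in\DD$. The functor $H$ is then the colimit of the functors corepresented by the $\HH_i^\vee$. By Yoneda's lemma, its natural operations are the elements of $\lim_iH(\HH_i^\vee)$, which is the graded dual of $B$. In other words, $f\mapsto\theta^f$ is bijective.

By uniqueness, $a_{v\otimes w}$ is the product of $a_v$ and $a_w$. Moreover, the coefficients of the elements $\omega a_v\in H(E)\otimes B$ exhaust $B$, as one sees by taking $E=\HH_i^\vee$. Hence $\theta^f$ is a derivation if and only if
\[
 f(bb')=f(b)\varepsilon(b')+\varepsilon(b)f(b')\quad\text{for all }b,b'\in B.
\]
So $\TT_k(\DD)$ is dual to the degree $k-1$ part of $I/I^2$, where $I=\ker\varepsilon$.

\emph{Step 2. Computation of $B$.} Regard $\FF$ as a commutative algebra in $\operatorname{Ind}(\DD)$. The category of its modules is generated by the objects $V\otimes\FF$, where $V$ is a $P$-module. By \eqref{eqn:triv}, it is generated by its unit object $\FF$. This object is compact, and its endomorphism algebra is $A$. A stable presentable tensor category whose unit is a compact generator is tensor equivalent to the category of modules over the endomorphism algebra of the unit \cite[Prop.~7.1.2.7]{Lur17}. In our case the equivalence is $M\mapsto\Hom(\mathbf1,M)$, and its inverse is $M'\mapsto\FF\Lot_AM'$.

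The algebra map $\ev:\omega\FF\to\R$ is adjoint to an algebra map $\FF\to\HH$. Since $\Hom(\mathbf1,\HH)=\R$, the $\FF$-algebra $\HH$ corresponds to the $A$-algebra $\R$. That is, $\HH\simeq\FF\Lot_A\R$. Applying $\omega$, we find that $B$ is the cohomology of $\FF\Lot_A\R$, where $\FF$ is now an ordinary algebra in degree zero.

Replace $A$ by its minimal model. The generators have degree at least two, so the map $A\to\FF$ kills them. Therefore
\[
 B\simeq\FF\otimes\Tor^A(\R,\R).
\]
Here $\varepsilon$ is $\ev$ on $\FF$, and it vanishes in positive degrees. Together with Step 1, this proves the first assertion.

In positive degrees, $I/I^2$ is the space of indecomposables of $\R\otimes_\FF B$, and this algebra is canonically $\Tor^A(\R,\R)$. By (S2), the indecomposables of degree $k-1$ are $\pi^k(A)$. This proves the second assertion. A tensor functor $\DD\to\DD'$ that commutes with $\omega$ and covers a homomorphism $P'\to P$ induces compatible maps on $\FF$, $A$, and $B$, which gives the naturality.
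\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}

Lemma \ref{lem:tannaka} applies to $\DD(Y)$ for $Y=|G|$, $BP$, and $S^k$, and in each case its algebra $A$ is $A(Y)$. By Lemma \ref{lem:ruth}, the transpose of \eqref{eqn:les} is therefore an exact sequence with the terms listed in the theorem. Its map $\TT_k(G)\to\TT_k(P)$ is restriction to the representations that come from $P$. We must identify its map
\[
 \lambda_k:\pi_k(G)_\R\longto\TT_k(G).
\]

Consider $S^k$ first. Here $\FF=\R$, and $\Tor^{A(S^k)}(\R,\R)$ is one dimensional and indecomposable in degree $k-1$. So the natural operations of degree $1-k$ form a line, and all of them are derivations. Let $\theta$ be the one which corresponds to $1\in\R=\pi^k(A(S^k))^*$.

Let $\iota$ be the nondegenerate $k$-simplex of $S^k$. The operation $\rho_k(\iota)$ is not zero. To see this, take $E=E^0\oplus E^{1-k}$ with both summands equal to $\R$. Let $R_1=\id$, let $R_k(\iota)$ be the identity map $E^0\to E^{1-k}$, and let all other terms vanish. This is a representation on which $\rho_k(\iota)$ acts nontrivially. It follows that $\rho_k(\iota)=c_k\theta$ for some constant $c_k\neq0$.

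Now let $x\in\pi_k(G)$ be represented by $g:S^k\to G$. The map out of $\pi^kA(G)$ in \eqref{eqn:les} is evaluation on spheres. By the naturality in Lemma \ref{lem:tannaka}, $\lambda_k(x)$ is therefore the derivation $E\mapsto\theta_{g^*E}$. On the other hand, $\rho_k^E(x)=\rho_k^{g^*E}(\iota)$ by definition. Hence $\rho_k(x)=c_k\lambda_k(x)$, and in particular $\rho_k(x)$ is a derivation. The elements $x$ span $\pi_k(G)_\R$, so $\rho_k=c_k\lambda_k$. Replacing $\lambda_k$ by $\rho_k$ does not affect exactness.

The last assertion of the theorem follows from Proposition \ref{prop:dual}, (S4), and Definition \ref{defn:periods}. \qed

\subsubsection*{Proofs of Theorem \ref{thm:linear} and Corollary \ref{cor:duality}}

Assume (i). By Theorem \ref{thm:main}, the intersection over all $E$ of the kernels of $\rho_k^E$ in $\pi_k(G)_\R$ is the image of $\partial_k$. The spaces $\pi_k(G)_\R$ are finite dimensional and almost all zero, so finitely many $E$ suffice to cut out these intersections. The direct sum of these $E$ and of a faithful $P$-module is the single representation required. If (ii) and (iii) hold, it is faithful.

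Conversely, let $E$ be faithful. Then $H(E)$ is a faithful $P$-module, which gives (i). Each $\rho_k^E$ is a closed embedding of $\pi_k(G)$ into a vector space. So (ii) holds, and $\rho_k^E$ is injective on $\pi_k(G)_\R$. Since it annihilates the image of $\partial_k$, we get (iii).

As to the corollary, the exact sequence shows that all $\rho_k$ are bijective if and only if $\pi_k(X)\otimes\R=0$ for all $k$. Since $X$ is a simply connected closed manifold, this happens only when $X$ is a point, that is, when $\fs$ is compact. In that case condition (iii) is empty. \qed

\subsection{Special cases and examples}\label{sub:examples}

\begin{cor}\label{cor:levi}
Let $G$ be of finite type, with $P$ linear and with finitely many components, and let $S$ be a Levi subgroup of $P^0$.
\begin{enumerate}
\def\labelenumi{\upshape(\alph{enumi})}
\item If $BS\to BP$ lifts to a pointed map $BS\to|G|$, then all periods of $G$ vanish.
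\item Let $G$ be a Lie $2$-group, with $\pi_2(G)=M$ and $k$-invariant $c\in H^3(BP;M)$. Then $G$ has a faithful representation if, and only if, $M$ has no nontrivial compact subgroup and the image of $c$ in $H^3(BS;M_\R)$ is zero.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The composite $A(BP)\to A(G)\to A(BS)$ is a quasi-isomorphism, by Proposition \ref{prop:dual}. So $\pi^*A(BP)\to\pi^*A(G)$ is injective, and the connecting maps of \eqref{eqn:les} vanish.

(b) Since $X$ is simply connected, the Hurewicz map $\pi_3(X)\to H_3(X)$ is onto. By Propositions \ref{prop:hirsch} and \ref{prop:dual}, $\partial_2$ vanishes if and only if all the classes $\tilde\varphi_*c$ vanish in $H^3(BS;\FF(S))$. As $\varphi$ runs through a basis, the maps $\tilde\varphi$ embed the $S$-module $M_\R$ in a finite sum of copies of $\FF(S)$. By complete reducibility, the image is a direct summand. So the classes $\tilde\varphi_*c$ all vanish if and only if $c$ vanishes in $H^3(BS;M_\R)$. Now apply Theorem \ref{thm:linear}.
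\end{proof}

Examples are easily produced. Let $G'$ be a Lie $(k-1)$-group, $k\geq2$, and let $c$ be a normalized smooth real $(k+1)$-cocycle on $G'$. Consider the pairs $(g,u)$, where $g\in G'_m$ and $u$ is a normalized real $k$-cochain on $\varDelta^m$ with coboundary $g^*c$. They are the $m$-simplices of a Lie $k$-group $G'_c$, which is an extension of $G'$ by $K(\R,k)$ with $k$-invariant $c$. It carries a tautological $k$-cochain $u$ whose coboundary is $c$.

\begin{exms*}
{\itshape(a)} Let $P=SO_0(k+1,1)$, $k\geq2$, and let $c$ be the volume cocycle of hyperbolic $(k+1)$-space. Then $X=S^{k+1}$, and $c$ generates its top cohomology. By Proposition \ref{prop:hirsch}, $\partial_k$ is onto. So $\pi_k(P_c)=\R$ acts trivially in every representation, although conditions (i) and (ii) hold. For $k=1$, the same cocycle defines a central extension of $SO_0(2,1)$ by $\R$ which contains the universal cover of $SL_2(\R)$, the classical example of a nonlinear Lie group.

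{\itshape(b)} Let $P=SL_3(\C)$. Then $X=SU(3)$, and $H^*(BP)$ is the exterior algebra on two classes, represented by cocycles $b_3$ and $b_5$. The extensions of $P$ defined by $b_3$ and by $b_5$ have no faithful representation. The Lie $7$-group defined by the product $c=b_3b_5$ does have one, because a product vanishes on spheres.

This representation can be written down. Let $E$ have a basis $e$, $e'$, $e''$ in degrees $0$, $-4$, $-6$. Put $R_1=\id$ and
\[
 R_5e=b_5e',\qquad R_3e'=b_3e'',\qquad R_7e=\pm ue'',
\]
and let all other terms vanish. For the appropriate sign, \eqref{eqn:ruth} reduces to the cocycle conditions on $b_3$ and $b_5$ and to the defining equation of $u$. The sum of $E$ and the standard $P$-module is faithful. Since $c\neq0$, this example also shows that the converse of Corollary \ref{cor:levi}(a) is false.

{\itshape(c)} The obstruction depends on the homotopy of $X$, not just on its cohomology. Let $P=SU(2,1)$. Then $X=\C P^2$, whose minimal model is $\Lambda(x,y)$ with $\deg x=2$, $\deg y=5$, and $dy=x^3$. The Lie $3$-group $G'=P_{x^2}$ has the model $\Lambda(x,y,v)$ with $dv=x^2$. Its periods vanish, so it has a faithful representation.

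The element $y-xv$ is closed. It is represented by a smooth real $5$-cocycle $c$ on $G'$, because $\RG(|G'|)\to A(G')$ is a quasi-isomorphism, by \eqref{eqn:S} and the Leray spectral sequence. The model of $G=G'_c$ has a further generator $w$, with $dw=y-xv$. Hence $\partial_4:\pi_5(\C P^2)\otimes\R\to\pi_4(G)$ is onto, and no representation detects $\pi_4(G)$. Yet $H^5(BP)=0$.

{\itshape(d)} The string $2$-group of a compact simple simply connected Lie group has $X$ equal to a point and $\pi_2=U(1)$. It has no periods, and it fails condition (ii) instead. All the spaces $\TT_k$ vanish in this case.
\end{exms*}

\subsection{Further applications: Ado's theorem}\label{sub:ado}

A \emph{Lie $n$-algebra} is a finite-dimensional $L_\infty$-algebra $L=L_0\oplus\dotsb\oplus L_{n-1}$, graded homologically. Its Chevalley--Eilenberg algebra $\CE(L)$ is generated by the spaces $L_{k-1}^*$, placed in degree $k$. A \emph{representation} of $L$ on a finite-dimensional complex $E$ is an $L_\infty$-morphism $L\to\End(E)$. Equivalently, it is a differential on $\CE(L)\otimes E$ which lifts that of $E$ and makes this space a dg-module over $\CE(L)$. Tensor products are taken over $\CE(L)$, and $\TT_k(L)$ is defined as before. We call $E$ \emph{faithful} if the induced map $H(L)\to\End H(E)$ is injective.

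Let $\fs$ be the quotient of the Lie algebra $\fg=H_0(L)$ by its radical. The cohomology $H^*(\fs)$ is an exterior algebra on generators of odd degrees $\geq3$. We write $\Prim_k(\fs)$ for the dual of its space of indecomposables of degree $k$.

\begin{thm}\label{thm:ado}
For every Lie $n$-algebra $L$ there is a long exact sequence
\[
 \dotsb\to\Prim_{k+1}(\fs)\xrightarrow{\partial_k}H_{k-1}(L)\to\TT_k(L)\to\Prim_k(\fs)\to\dotsb\qquad(k\geq2),
\]
in which the second map is the action on the cohomology of representations. The Lie $n$-algebra $L$ has a faithful representation if, and only if, all the maps $\partial_k$ vanish. This is the case whenever a Levi subalgebra of $\fg$ lifts to an $L_\infty$-morphism $\fs\to L$. In particular, it is the case whenever $\fg$ is solvable or $L$ is a differential graded Lie algebra.
\end{thm}

\begin{proof}
As in Lemma \ref{lem:ruth}, the perturbation lemma shows that the representations of $L$ are generated by the $\fg$-modules under shifts and cones. Passing to a minimal model of $L$ does not change its cohomology with coefficients in such modules, and hence does not change the category of representations. So we may assume that $L$ has zero differential.

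Let $P$ be the simply connected Lie group of $\fg=L_0$, and let $\FF=\FF(P)$. Consider the commutative dg-algebras
\[
 A'=\CE(\fg;\FF)\subset A=\CE(L;\FF).
\]
They have the same cohomology in degrees $0$ and $1$, and they are simply connected by the argument of section \ref{sub:periods}. Lemma \ref{lem:tannaka} gives $\TT_k(L)=\pi^k(A)^*$.

By the classical theorem of Ado, Lemma \ref{lem:nil} applies to $P$. The quotient $\fg/\fn$ is the product of $\fs$ and an abelian Lie algebra. We now repeat the computation of section \ref{sub:dual}, with Lie algebra cohomology in place of smooth cohomology. It shows that $\CE(\fs)\to A'$ is a quasi-isomorphism; cf.~\cite{Hoc54}. The invariant forms constitute a subalgebra of $\CE(\fs)$ which maps isomorphically onto $H^*(\fs)$. Hence $\pi^k(A')$ is dual to $\Prim_k(\fs)$.

The algebra $A$ is freely generated over $A'$ by the spaces $L_j^*$, $j\geq1$. Since $L$ is minimal, the differential of an element of $L_j^*$ is the sum of two terms. The first is given by the action of $\fg$ on $L_j^*$. The second involves only the $L_i^*$ with $i<j$. The $\FF$-linear change of generators \eqref{eqn:triv} removes the first term. Thus $A$ is a relative Sullivan algebra over $A'$. Its fiber is the minimal algebra $\CE(L_{\geq1})$, whose generators of degree $k$ are $L_{k-1}^*$. The transpose of (S1) is the required exact sequence.

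An element $x\in L_{k-1}$ defines a morphism from $\CE(L)$ to the cohomology algebra $\R\oplus\R[-k]$ of the $k$-sphere. It takes a generator of degree $k$ to its value on $x$, and it kills the other generators. We use this morphism in place of the map $g:S^k\to G$ in the proof of Theorem \ref{thm:main}. The same argument shows that, up to a nonzero constant, the map $L_{k-1}\to\TT_k(L)$ is the action on cohomology.

It follows that the common kernel of all representations in $L_{k-1}$, $k\geq2$, is the image of $\partial_k$. The common kernel in $L_0$ is zero, by the classical theorem. Since $L$ is finite dimensional, a finite direct sum of representations attains the common kernel. This proves the criterion.

Finally, a lift $\fs\to L$ gives a morphism $A\to\CE(\fs;\FF(S))$, where $S$ is the simply connected group of $\fs$. Its restriction to $A'$ is a quasi-isomorphism. So $\pi^*(A')\to\pi^*(A)$ is injective, and all the $\partial_k$ vanish. If $L$ is a differential graded Lie algebra, a lift exists by Levi's theorem applied to the Lie algebra $L_0$.
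\end{proof}

For a minimal Lie $2$-algebra, the criterion says that the $3$-cocycle which classifies it \cite{BC04} becomes a coboundary on a Levi subalgebra. This is the condition that appears in Hochschild's work on finite-dimensional Lie algebra kernels \cite{Hoc54}. For the string Lie $2$-algebra of a simple Lie algebra, $\partial_2$ is onto, so $H_1(L)=\R$ acts trivially in every representation.

\end{document}
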